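\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ind}{Ind}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of splitting]{A short proof of splitting for configuration spaces on punctured varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang proved an equivariant, mixed-Hodge-theoretic splitting theorem that compares the configuration spaces of a non-compact smooth complex variety with those of the variety minus a point, under a purity hypothesis. We give a short proof, using one Gysin sequence and the fact that a compact family of configurations cannot cover a non-compact manifold. Purity is not needed, so the theorem holds for every non-compact connected smooth variety. This answers a question of Huang.
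\end{abstract}

\maketitle

\section{Introduction}

For a space $X$, write $F(X,n)\subseteq X^n$ for the space of $n$-tuples of distinct points, and $\Conf^n(X)=F(X,n)/S_n$. Varieties are connected, smooth, complex and quasi-projective, and (co)homology has rational coefficients. A \emph{splitting theorem} expresses the cohomology of the configuration spaces of $X-P$, where $P$ is a point, through that of the configuration spaces of $X$. Extending work of Goryunov, F.~Cohen and Napolitano (see \cite{napolitano}), Kallel \cite[Thm.~1.5]{kallel} showed that
\begin{equation}\label{eq:kallel}
H^i(\Conf^n(X-P))\cong\bigoplus_{k=0}^n H^{i-k(2d-1)}(\Conf^{n-k}(X))
\end{equation}
when $X$ is a closed connected oriented $2d$-manifold minus a nonempty finite set.

Huang \cite[Thms.~1.2 and 1.4]{huang} refined \eqref{eq:kallel} for varieties so as to record both the Hodge types and the $S_n$-action on the cohomology of $F(X,n)$. That result applies to complements of finite sets in non-compact varieties whose $H^i$ is pure of weight $\lambda i$ for all $i$, with $\lambda$ fixed. Its proof presents a page of a Cohen--Taylor--Totaro spectral sequence by generators and relations, decomposes that page, checks the decomposition against the differential, and uses purity to obtain degeneration. We know of no other proof in the literature. The proof given here needs none of these four steps.

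\subsection{Main results}
The two theorems below are those of Huang with the purity hypothesis deleted. They answer \cite[Question~5.1]{huang}, which asks whether non-compactness alone is enough. The first concerns the mixed Hodge numbers $h^{p,q;i}$ of unordered configuration spaces.

\begin{theorem}[Non-equivariant splitting]\label{thm:A}
Let $Y$ be any non-compact variety, let $d=\dim_\C Y$, and let $P\in Y$. For all $p,q,i,n\geq 0$,
\begin{equation}\label{eq:A}
h^{p,q;i}(\Conf^n(Y-P))=\sum_{k=0}^n h^{p-kd,\,q-kd;\,i-k(2d-1)}(\Conf^{n-k}(Y)).
\end{equation}
\end{theorem}

\begin{notation}
For a mixed Hodge structure $A$, put $A^{p,q}=\Gr_F^p\Gr^W_{p+q}A_\C$ and $\gr A=\bigoplus_{p,q}A^{p,q}$. Thus $h^{p,q;i}(X)=\dim H^i(X)^{p,q}$, and Tate twists satisfy $A(-m)^{p,q}=A^{p-m,q-m}$. We embed $S_{n-k}$ in $S_n$ as the pointwise stabilizer of $\{n-k+1,\dots,n\}$.
\end{notation}

The main theorem is the following.

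\begin{theorem}[Equivariant splitting]\label{thm:B}
Let $Y$ be any non-compact variety, let $d=\dim_\C Y$, and let $P\in Y$. For all $i,n\geq 0$,
\begin{equation}\label{eq:B}
\gr H^i(F(Y-P,n))\cong\bigoplus_{k=0}^n\Ind_{S_{n-k}}^{S_n}\gr H^{i-k(2d-1)}(F(Y,n-k))(-kd)
\end{equation}
as $\Z^2$-graded representations of $S_n$.
\end{theorem}

The applications in \cite[Cors.~1.5 and 1.7]{huang} use only the statements of the splitting theorems. The same is true of the reduction to one puncture in Huang and Ramos's computation for punctured Riemann surfaces \cite{huangramos}. Our proof can therefore be substituted in each of them.

\subsection{Remarks about the results}
These remarks are not used in the proofs.

\subsubsection{}
A variety covered here but not in \cite{huang} is $\C^*\times E$, with $E$ an elliptic curve. Its $H^1$ has both weights $1$ and $2$. Deleting finitely many points from a smooth complex surface does not change $H^1$, so it is not obtained by puncturing a pure variety.

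\subsubsection{}
The remaining hypothesis is sharp. If $Y$ is compact, take $n=1$ and $i=2d$. The left side of \eqref{eq:B} is zero, while the right side contains $\gr H^{2d}(Y)\neq0$.

\subsubsection{}\label{sec:nonsplit}
One cannot drop $\gr$ from \eqref{eq:B} and ask for an isomorphism of mixed Hodge structures. Take $Y=E-O$, where $O$ is the origin, and $n=i=1$. The weight filtration makes $H^1(Y-P)$ an extension of $\Q(-1)$ by $H^1(E)$. Its class is, up to sign, the image of $P$ in $E(\C)\otimes\Q$ (see \cite[\S10.3]{hodge3}), which is nonzero unless $P$ is torsion.

\subsection{Methods and organization}
The complement of $F(Y-P,n)$ in $F(Y,n)$ is a disjoint union of $n$ copies of $F(Y-P,n-1)$, so these spaces are related by a Gysin sequence of mixed Hodge structures. That sequence breaks into short exact sequences as soon as restriction from $F(Y,n)$ to $F(Y-P,n)$ is injective on cohomology. Injectivity is a property of the underlying linear map, so it may be checked with diffeomorphisms that have no relation to the complex structure. We check it by moving each cycle off $P$.

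The ingredients are classical. Exact sequences obtained by filling in a puncture appear, for unordered configurations, in \cite[Lem.~4.1]{kallel} and \cite[\S\S6, 9]{rw}. Using the room near infinity in an open manifold is standard in homological stability \cite{mcduff}. In particular, Lemma~\ref{lem:inj} could also be deduced from the self-embeddings built from a proper ray in \cite[Lem.~2.4]{kupersmiller}; treating one cycle at a time makes that construction unnecessary. The recursion \eqref{eq:rec}, and the formal passage from it to the two theorems, are in \cite[\S4]{huang}. Our contribution is the observation that the recursion follows directly from Lemma~\ref{lem:inj}.

Section~\ref{sec:prelim} states the three general facts that we quote, none of which concerns configuration spaces. Section~\ref{sec:ses} establishes the short exact sequence, and Section~\ref{sec:proof} deduces the theorems. No result of \cite{huang} is used.

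\section*{Notation}
The space $F(X,0)$ is a point, $S_0$ is the trivial group, and cohomology in negative degrees is zero. We write $p_j\colon F(X,n)\to X$ for the $j$-th coordinate.

\section{Preliminaries}\label{sec:prelim}

\subsection{Homogeneity}
Manifolds are smooth and have no boundary.

\begin{lemma}[{\cite[\S4, Homogeneity Lemma]{milnor}}]\label{lem:homog}
For any two points $P,Q$ of a connected manifold $M$, there is a smooth family of diffeomorphisms $\varphi_t\colon M\to M$, $0\leq t\leq1$, with $\varphi_0=\mathrm{id}$ and $\varphi_1(Q)=P$.
\end{lemma}

\subsection{Mixed Hodge structures}
The cohomology of a variety carries Deligne's mixed Hodge structure, which is functorial for algebraic maps.

\begin{proposition}[{\cite[Thm.~2.3.5]{hodge2}}]\label{prop:exact}
Mixed Hodge structures form an abelian category, on which each functor $A\mapsto A^{p,q}$ is exact.
\end{proposition}

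\subsection{The Gysin sequence}

\begin{proposition}[{\cite{fujiki}, \cite[\S\S5.5, 6.3]{ps}}]\label{prop:gysin}
Let $V$ be a variety and let $Z\subseteq V$ be a smooth closed algebraic subset of pure codimension $d\geq1$, not necessarily connected. There is a long exact sequence of mixed Hodge structures
\begin{equation}\label{eq:gysin}
\cdots\to H^i(V)\xrightarrow{\rho^i}H^i(V-Z)\to H^{i-(2d-1)}(Z)(-d)\to H^{i+1}(V)\xrightarrow{\rho^{i+1}}\cdots
\end{equation}
in which $\rho^i$ is restriction. It is equivariant for algebraic automorphisms of $V$ that preserve $Z$.
\end{proposition}

This is the Poincar\'e dual of the sequence $\cdots\to H_c^j(V-Z)\to H_c^j(V)\to H_c^j(Z)\to\cdots$. Equivariance holds because the latter sequence is natural and algebraic automorphisms preserve complex orientations.

\section{A short exact sequence}\label{sec:ses}

\subsection{Moving a cycle off the puncture}
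This is the step that uses non-compactness.

\begin{lemma}\label{lem:inj}
Let $M$ be a connected non-compact manifold and let $P\in M$. For all $i$ and $n$, the restriction map $H^i(F(M,n))\to H^i(F(M-P,n))$ is injective.
\end{lemma}

\begin{proof}
Rational cohomology is the dual of rational homology, so it is enough to show that every singular cycle $z$ in $F(M,n)$ is homologous to a cycle in $F(M-P,n)$.

Let $K$ be the union of the images of the finitely many simplices of $z$. The set $C=p_1(K)\cup\dots\cup p_n(K)$ is compact and $M$ is not, so there is a point $Q\in M-C$. Choose $\varphi_t$ as in Lemma~\ref{lem:homog}, with $\varphi_1(Q)=P$. Each $\varphi_t$ is injective, so
\[
f_t(x_1,\dots,x_n)=(\varphi_t(x_1),\dots,\varphi_t(x_n))
\]
is a homotopy of self-maps of $F(M,n)$ with $f_0=\mathrm{id}$. Hence $z$ is homologous to $(f_1)_*z$. Every coordinate of every point of $f_1(K)$ lies in $\varphi_1(C)$, which does not contain $\varphi_1(Q)=P$. So $(f_1)_*z$ is a cycle in $F(M-P,n)$.
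\end{proof}

\subsection{Filling in the puncture}

\begin{lemma}\label{lem:ses}
Let $Y$ be a non-compact variety of dimension $d$, let $P\in Y$, and put $U=Y-P$. For $n\geq1$ and all $i$, there is an $S_n$-equivariant exact sequence of mixed Hodge structures
\begin{multline}\label{eq:ses}
0\to H^i(F(Y,n))\to H^i(F(U,n))\\
\to\Ind_{S_{n-1}}^{S_n}H^{i-(2d-1)}(F(U,n-1))(-d)\to0.
\end{multline}
\end{lemma}

\begin{proof}
Let $V=F(Y,n)$ and $Z=V-F(U,n)$. At most one point of a configuration can equal $P$, so $Z$ is the disjoint union of the closed subsets $Z_j=p_j^{-1}(P)$, $1\leq j\leq n$. The group $S_n$ permutes these transitively, and the stabilizer of $Z_n$ is $S_{n-1}$. Forgetting the last coordinate is an $S_{n-1}$-equivariant isomorphism of varieties $Z_n\cong F(U,n-1)$. Therefore $Z$ is smooth of pure codimension $d$ in $V$, and
\[
H^*(Z)=\bigoplus_{j=1}^nH^*(Z_j)\cong\Ind_{S_{n-1}}^{S_n}H^*(F(U,n-1))
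\]
as mixed Hodge structures with $S_n$-action. Apply Proposition~\ref{prop:gysin} to $(V,Z)$. By Lemma~\ref{lem:inj}, both $\rho^i$ and $\rho^{i+1}$ are injective, so \eqref{eq:gysin} yields \eqref{eq:ses}.
\end{proof}

\section{Proof of the results}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:B}}
\begin{proof}
Put $U=Y-P$. We induct on $n$, treating all $i\in\Z$ at once. For $n=0$, both sides of \eqref{eq:B} are $\gr H^i(\mathrm{point})$.

Let $n\geq1$. By Proposition~\ref{prop:exact}, the $(p,q)$ part of \eqref{eq:ses} is a short exact sequence of complex representations of $S_n$. It splits by Maschke's theorem. Summing over $(p,q)$ gives
\begin{equation}\label{eq:rec}
\gr H^i(F(U,n))\cong\gr H^i(F(Y,n))\oplus\Ind_{S_{n-1}}^{S_n}\gr H^{i-(2d-1)}(F(U,n-1))(-d).
\end{equation}
The first summand is the term $k=0$ of \eqref{eq:B}. By the induction hypothesis, the second summand is
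\[
\bigoplus_{l=0}^{n-1}\Ind_{S_{n-1}}^{S_n}\Ind_{S_{n-1-l}}^{S_{n-1}}\gr H^{i-(l+1)(2d-1)}(F(Y,n-1-l))(-(l+1)d).
\]
Induction of representations is transitive, so with $k=l+1$ these are the terms $k=1,\dots,n$ of \eqref{eq:B}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
\begin{proof}
For a variety $X$, pullback along the finite algebraic covering $F(X,m)\to\Conf^m(X)$ identifies $H^i(\Conf^m(X))$ with $H^i(F(X,m))^{S_m}$ as a mixed Hodge structure. Moreover $(\Ind_{S_{n-k}}^{S_n}W)^{S_n}\cong W^{S_{n-k}}$ for every representation $W$ of $S_{n-k}$. Thus the two sides of \eqref{eq:A} are the dimensions of the $S_n$-invariants in bidegree $(p,q)$ of the two sides of \eqref{eq:B}.
\end{proof}

\section{Further directions}
The sequence \eqref{eq:ses} holds before passing to $\gr$, so it contains more information than Theorem~\ref{thm:B}. By \S\ref{sec:nonsplit}, it need not split, and whether it splits can depend on $P$.

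\begin{question}
For which pairs $(Y,P)$ does \eqref{eq:ses} split as a sequence of mixed Hodge structures for all $i$ and $n$?
\end{question}

\end{document}
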